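\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\lr}{\leq_{LR}}
\newcommand{\elr}{\equiv_{LR}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}

\title{Every Finite Lattice Is an Initial Segment\\ of the LR Degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A set $B$ is LR-reducible to a set $C$ if every sequence which is Martin-L\"of random relative to $C$ is also random relative to $B$. We determine the finite initial segments of the resulting degree structure: they are exactly the finite meet-semilattices. In particular every finite lattice occurs, distributive or not. More generally, for every set $A$, every well-founded $A$-computable lattice with a greatest element is isomorphic to an interval of LR degrees whose bottom is the degree of $A$. It follows that every LR degree has a minimal cover, and that the $\forall\exists\forall$-theory of every upper cone is undecidable. The proof is a probabilistic version of the delayed splitting used by Downey and Harrison-Trainor to build a minimal Turing degree which is low for speed.
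\end{abstract}

\section{Introduction}

One way to measure an oracle is by the sequences in which it can find a pattern. Following Nies \cite{Nie05}, write $B \lr C$ if every $C$-random sequence is $B$-random. (Random always means Martin-L\"of random.) This weakening of Turing reducibility has the $K$-trivial sets as its least degree. Kjos-Hanssen, Miller, and Solomon \cite{KMS12} showed that it also compares oracles by their ability to compress finite strings.

The LR degrees are among the topics in the problem list of Miller and Nies \cite[\S 9.4]{MN06}, and they have turned out to differ sharply from the Turing degrees. Barmpalias, Lewis, and Soskova \cite{BLS08} showed that a set which is not $\mathrm{GL}_2$ bounds continuum many LR degrees. Barmpalias \cite{Bar10} showed the same for every $\Delta^0_2$ set which is not $K$-trivial. Minimal pairs were found by Miller \cite{Mil09}, and below the halting problem by Barmpalias, Lewis, and Ng \cite{BLN10}. The size of a lower cone is governed by a lowness property. A set is \emph{low for $\Omega$} if Chaitin's halting probability is random relative to it.

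\begin{theorem}[Miller \cite{Mil09}, Barmpalias--Lewis \cite{BL11}]\label{thm:countable}
A set has only countably many sets LR-below it if and only if it is low for $\Omega$.
\end{theorem}

In the Turing degrees, much of the structure theory rests on knowing the initial segments. Spector \cite{Spe56} built a minimal degree, Lachlan \cite{Lac68} realized the finite distributive lattices, and Lerman removed the assumption of distributivity.

\begin{theorem}[Lerman \cite{Ler71}]
Every finite lattice is isomorphic to an initial segment of the Turing degrees.
\end{theorem}

\noindent These constructions control the sets which the generic computes. They say nothing about the other sets LR-below it, and they make no attempt to keep it low for $\Omega$. So they leave the following question untouched.

\begin{question}
Which finite partial orders are initial segments of the LR degrees? Does the analogue of Lerman's theorem hold?
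\end{question}

We give a complete answer, and we obtain the analogue of Lerman's theorem above every LR degree. A lattice is \emph{well-founded} if it has no infinite descending chain, and \emph{$A$-computable} if its domain and meet operation are computable from $A$.

\begin{theorem}\label{thm:main}
Let $A$ be any set and let $L$ be a well-founded $A$-computable lattice with a greatest element. There is a set $X \geq_T A$ such that the LR degrees of the sets $B$ with $A \lr B \lr X$ form a partial order isomorphic to $L$.
\end{theorem}

\begin{corollary}\label{cor:main}
\begin{enumerate}
\item A nonempty finite partial order is isomorphic to an initial segment of the LR degrees if and only if any two of its elements have a meet.
\item Every finite lattice is isomorphic to an initial segment of every upper cone of the LR degrees. In particular every LR degree has a minimal cover.
\item The $\forall\exists\forall$-theory of the LR degrees, and of each of their upper cones, is undecidable.
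\end{enumerate}
\end{corollary}

Our starting point is the construction by Downey and Harrison-Trainor \cite{DHT20} of a minimal degree which is low for speed. There, a lowness requirement simulates computations on all current branches, and a splitting requirement threatens to cut those branches off. Their solution is to let the simulation constrain the thinning of the tree and to postpone splitting, so that paths split although siblings need not. (Delayed splitting in another form appears in \cite{Lew07}.) We follow this plan, but where they preserve each simulated computation using labels, we preserve the simulation on average.

Two further ingredients are needed. One is a weighted form of Lerman's lattice tables, whose estimates do not deteriorate as the tables grow. This is what handles non-distributive lattices. The other is Lemma \ref{lem:interval}, which lets us work above an arbitrary $A$. Relativization alone does not do this, since a set LR-above $A$ need not compute $A$. Our proof uses well-foundedness, and we do not obtain an analogue of the theorem of Lachlan and Lebeuf \cite{LL76} on arbitrary countable upper semilattices.

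\section{The requirements and the basic strategy}\label{sec:req}

We write $K^C$ for prefix-free complexity relative to $C$, $\leq^+$ for inequality up to an additive constant, and $\lambda$ for Lebesgue measure. For background see \cite{DH10}. We use the following results, stated relative to an arbitrary oracle $C$.
\begin{enumerate}
\item[(F1)] $B \lr C$ if and only if $K^C \leq^+ K^B$ \cite{KMS12}.
\item[(F2)] If $K^C(B \res n) \leq^+ K^C(n)$, then $B \leq_T C'$ (Chaitin) and $B \oplus C \lr C$ \cite{Nie05}.
\item[(F3)] If $B \leq_T C \oplus Z$ and $Z$ is $(B \oplus C)$-random, then $B \oplus C \lr C$ \cite{HNS07}.
\item[(F4)] Let $g \colon \omega \to \omega$ be $C$-computably approximable from above, with $\sum_n 2^{-g(n)} < \infty$. This sum is $C$-random if and only if $g(n) \leq^+ K^C(n)$ on an infinite set of $n$. In that case $K^C(B \res n) \leq^+ g(n)$ implies $K^C(B\res n) \leq^+ K^C(n)$ \cite{BDNM15,HKM13}.
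\item[(F5)] Let $(Z_n)$ and $(\alpha_n)$ be $C$-computable nondecreasing sequences of rationals with finite limits $Z$ and $\alpha$, where $Z$ is $C$-random. Then $C' \equiv_T C \oplus Z$ (see \cite{DH10}), and $(\alpha-\alpha_n)/(Z-Z_n)$ converges \cite{BLP17}.
\end{enumerate}
We also use the standard facts that $C$ computes every member of a finite $\Pi^0_1(C)$ class, and every atom of a $C$-computable measure.

Fix $A$. From now on $\Omega$ denotes the halting probability \emph{relative to $A$}, and $C$ is \emph{low for $\Omega$} if $\Omega$ is $(A\oplus C)$-random. Write $\Omega = \sum_n 2^{-g(n)}$ with $g \leq_T A$, and put $\Omega_N = \sum_{n<N}2^{-g(n)}$. The next lemma converts our problem into one about Turing reducibility. When $A = \varnothing$, the bound $B \leq_T X'$ in its first part goes back to work of Miller and Yu; compare \cite{Mil09}.

\begin{lemma}\label{lem:interval}
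Let $X \geq_T A$ be low for $\Omega$, and suppose that $A \lr B \lr X$ and $A \lr C \lr X$. Then:
\begin{enumerate}
\item $B \oplus X \elr X$ and $B \leq_T X \oplus \Omega$;
\item $A \oplus B \elr B$;
\item $B \lr C$ if and only if $B \leq_T A \oplus C \oplus \Omega$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) By (F1),
\[ K^X(B \res n) \leq^+ K^B(B \res n) \leq^+ K^B(n) \leq^+ K^A(n) \leq^+ g(n). \]
Now apply (F4), (F2), and (F5) with oracle $X$.

(2) We first show that $A \leq_T B'$. Let $M_N = \sum_{|\sigma| \geq N} 2^{-K^B(\sigma)}$. Let $\alpha_N$ be the stage $N$ approximation to $\sum_{|\sigma|<N} 2^{-K^X(\sigma)}$, and let $\alpha=\lim_N \alpha_N$. By (F1) we have $M_N = O(\alpha - \alpha_N)$, and by (F5) this is $O(\Omega-\Omega_N)$. Also $K^B(A \res n) \leq^+ K^A(A \res n) \leq^+ g(n)$. So for some rational $\varepsilon > 0$, $A$ belongs to the class
\[ \Big\{ Y : \text{ for all } N,\ \sum_{n \geq N} 2^{-K^B(Y \res n)} \geq \varepsilon M_N \Big\}. \]
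This class has at most $1/\varepsilon$ members, as one sees by taking $N$ past the points where finitely many given members differ. It is $\Pi^0_1(B')$, because $B'$ computes $K^B$ and the numbers $M_N$, which bound the tails of the displayed series and tend to $0$. Hence $A \leq_T B'$.

By (1), $\Omega$ is $(B \oplus X)$-random. So by (F4), $K^B(n) \leq^+ g(n) \leq^+ K^{B \oplus X}(n)$ on an infinite set. By (F4) again, $Z = \sum_n 2^{-K^B(n)}$ is $(B \oplus X)$-random, and hence $(A \oplus B)$-random. Since $A \leq_T B' \equiv_T B \oplus Z$, (F3) gives $A \oplus B \lr B$.

(3) By (2) we may assume that $C \geq_T A$. The forward direction is (1) with $C$ in place of $X$. For the converse, two applications of (1) give $B \oplus C \oplus X \elr X$. So $\Omega$ is $(B\oplus C)$-random and (F3) applies.
\end{proof}

\emph{Until Section \ref{sec:final}, all computations, tests, and effectively closed classes are relative to $A$, and we omit $A$ from the notation.} Fix $L$, with least element $0$ and greatest element $1$. We may assume that $0 \neq 1$.

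We will build a sequence $X$ with projections $X_a$ for $a \in L$. Here $X_0$ is computable, $X_1 \equiv_T X$, and $X_a \leq_T X_b$ whenever $a \leq b$. The requirements are:
\begin{align*}
\mc L:\qquad & \text{$X$ is low for $\Omega$.}\\
\mc P_{a,b}:\qquad & \text{If $b \nleq a$ then $X_b \nleq_T X_a \oplus \Omega$.}\\
\mc M_e:\qquad & \text{If $B = \Phi_e^{X \oplus \Omega}$ is a set and $B \oplus X$ is low for $\Omega$,}\\
&\text{then $B \oplus \Omega \equiv_T X_a \oplus \Omega$ for some $a \in L$.}
\end{align*}

Suppose first that $L = \{0,1\}$. Each time the approximation to $\Omega$ produces a new guess at an initial segment, we open a new position in $X$, and think of its value as random. If the guess is refuted, we \emph{close} the position by declaring its value to be a certain function of the earlier values. Every branch below the position survives this action. The positions attached to correct guesses stay open, so we end with a $\Pi^0_1$ class carrying a measure.

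To meet $\mc L$, we simulate a universal test along all current branches. When a noticeable proportion of them cover the current guess, we put that guess into a test of our own. Our test stays small as long as closing positions does not, on average, discard the computations which we have copied. Closing by a randomly chosen function has this property.

Random closing also produces splitting. Suppose that two branches $X$ and $Y$ give the same $B \nleq_T \Omega$, and that $B\oplus X$ and $B \oplus Y$ are low for $\Omega$. We will see that lowness forces both branches to compute $B$ correctly from almost all of the \emph{wrong} guesses near $\Omega$. At these guesses the output still depends on positions which are about to be closed. Closing them gives unrelated values to $X$ and $Y$, so the two outputs should often differ. Thus we never have to search for a split. Finally, a potential function lets us replace the random choices by computable ones.

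\section{Lattices and interpolation}\label{sec:tables}

For a general lattice, the values at a position come from a table. A \emph{table} is a nonempty finite set $\Theta$ with a symmetric map $\kappa \colon \Theta^2 \to L$ such that
\[ \kappa(\alpha,\beta) = 1 \iff \alpha = \beta, \qquad\qquad \kappa(\alpha,\beta) \wedge \kappa(\beta,\gamma) \leq \kappa(\alpha,\gamma). \]
Write $\alpha \equiv_a \beta$ if $a \leq \kappa(\alpha,\beta)$. This is an equivalence relation. A \emph{homomorphism} is a map between tables which preserves every $\equiv_a$. A finite product of tables is a table, with $\kappa$ the meet over the coordinates. So is a finite disjoint union, with $\kappa=0$ between different parts.

For $a,b < 1$, the \emph{pentagon for $(a,b)$} is the table $\{\gamma_0,\ldots,\gamma_4\}$ with
\[ \kappa(\gamma_0,\gamma_1) = \kappa(\gamma_2,\gamma_3) = a, \qquad \kappa(\gamma_1,\gamma_2) = \kappa(\gamma_3,\gamma_4) = b, \]
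and $\kappa = a \wedge b$ on all other pairs of distinct points. The triangle condition holds because two different edges with a common endpoint always have meet $a \wedge b$. Pentagons come from J\'onsson \cite{Jon53}. The next lemma is a form of the homogeneity interpolation used for initial segments of the Turing degrees; see \cite{Ler83}.

\begin{lemma}\label{lem:link}
Let $\Theta$ and $H$ be tables, let $\sigma,\tau \in H$ with $a = \kappa(\sigma,\tau)$, and let $\alpha \equiv_a \beta$ in $\Theta$. We can effectively find a table $\Theta'$ extending $\Theta$ and homomorphisms $h_1,h_2,h_3 \colon H \to \Theta'$ such that
\[ h_1(\sigma) = \alpha, \quad h_1(\tau) = h_2(\tau), \quad h_2(\sigma) = h_3(\sigma), \quad h_3(\tau) = \beta. \]
\end{lemma}
\begin{proof}
Take four disjoint pieces: $S_0 = \Theta$ and copies $S_1,S_2,S_3$ of $H$. Arrange them in a ring using the \emph{bridges} $\{\alpha,\sigma_1\}$, $\{\tau_1,\tau_2\}$, $\{\sigma_2,\sigma_3\}$, and $\{\tau_3,\beta\}$, where subscripts indicate the copy. A \emph{$b$-walk} is a sequence of steps, each of which uses a bridge or joins $\equiv_b$-equivalent points of one piece.

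The \emph{direct route} between two points of one piece is a single step. Between neighbouring pieces it uses their common bridge. Between $S_1$ and $S_3$ it crosses $S_0$, and between $S_0$ and $S_2$ it crosses $S_1$. Let $\kappa'(u,v)$ be the meet of the values of $\kappa$ on those steps of the direct route which lie inside pieces. We claim that a $b$-walk joins $u$ and $v$ if and only if $b \leq \kappa'(u,v)$.

If $b \leq \kappa'(u,v)$, the direct route is a $b$-walk. Conversely, take a $b$-walk with as few bridges as possible. We may assume that it has at least one. If $b \leq a$, then in each piece the two ends of bridges are $\equiv_b$-equivalent, and each of $u,v$ is equivalent to those in its own piece. So $b \leq \kappa'(u,v)$. Now suppose that $b \nleq a$. By minimality, between consecutive bridges the walk crosses a piece from one bridge to the other. It cannot cross $S_1$, $S_2$, or $S_3$. So it uses one bridge, or uses two and crosses $S_0$. Either way it follows the direct route, proving the claim.

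Walks can be concatenated, so $\kappa'$ satisfies the triangle condition. It agrees with $\kappa$ on each piece. Obtain $\Theta'$ by identifying points with $\kappa' = 1$, and let $h_i$ be the map onto the image of $S_i$.
\end{proof}

We call $(h_1,h_2,h_3)$ a \emph{$(\sigma,\tau)$-link from $\alpha$ to $\beta$}.

Positions must now be closed by homomorphisms, or else $X_a$ would learn too much about $X$. So we can no longer simply give independent values to two branches. Links are a substitute. If a function $\varphi$ of the value given to $\sigma$ agrees with a function $\psi$ of the value given to $\tau$ under all three maps of a link, then $\varphi(\alpha) = \psi(\beta)$. With enough links, $\varphi$ must be constant on $\equiv_a$-classes.

The difficulty is that links create new points, which need links of their own, and that there are more pairs $(\sigma,\tau)$ to serve at each position. For each fixed pair we need an estimate which is the same at all later positions. We get it by letting the links for $(\sigma,\tau)$ read only the first $|\sigma|$ positions, and by choosing weights so that each generation of links creates at most half as much work as the one before.

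\section{Construction}

\subsection{Procedure for constructing tables}

By recursion on $r$ we define a table $\Theta_r$, a finite family $\mc F_r$ of homomorphisms $H_r \to \Theta_r$, and a rational probability distribution $\pi_r$ with full support on $\mc F_r$. Here
\[ H_r = \Theta_0 \times \cdots \times \Theta_{r-1} \]
is the table of \emph{histories} of length $r$. The family $\mc F_r$ is indexed, so the same map may occur in it several times. For $m \geq 1$ put
\[ p_m = \frac{2^{-m}}{6\,|H_m|^3}. \]
Let $\Gamma_0,\Gamma_1,\ldots$ be a computable list of the pentagons, with repetitions allowed.

\medskip

\noindent\textit{Procedure for position $r$.} Start with the disjoint union of $\Gamma_0,\ldots,\Gamma_r$. Generation $0$ consists of the constant maps into this table. A constant with value in $\Gamma_i$ has weight $2^{-i}/10$.

Points are numbered in order of creation. The \emph{hub} of an $\equiv_a$-class is its first point. This does not change when the table is extended.

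For $n<r$, form generation $n+1$ as follows. Consider in turn each map $h$ of generation $n$, each $\alpha$ in its range, each $m$ with $1 \leq m \leq r$, and each ordered pair $\sigma \neq \tau$ in $H_m$. Use Lemma \ref{lem:link} to extend the table by a $(\sigma,\tau)$-link from $\alpha$ to the hub of its $\equiv_{\kappa(\sigma,\tau)}$-class. Compose the three maps of the link with the restriction $H_r \to H_m$. Put them into generation $n+1$, each with $p_m$ times the weight of $h$.

Let $\Theta_r$ be the final table, let $\mc F_r$ consist of generations $0,\ldots,r$, and let $\pi_r$ be proportional to the weights. Maps of generation $r$ are called \emph{terminal}.

\noindent\textit{End procedure.}

\begin{lemma}\label{lem:onestep}
\begin{enumerate}
\item For $i \leq r$, each constant map into $\Gamma_i$ has $\pi_r$-probability at least $\delta_i = 2^{-i}/20$. The terminal maps have total probability at most $2^{-r}$.
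\item Let $\sigma \neq \tau$ be in $H_m$, let $a = \kappa(\sigma,\tau)$, and let $x \succeq \sigma$ and $y \succeq \tau$ be in $H_r$ with $x \equiv_a y$. Let $C$ be an $\equiv_a$-class of $\Theta_r$ with hub $\beta$. Let $f$ have distribution $\pi_r$ conditioned on the event $f(x) \in C$, assumed nonempty. If $\varphi,\psi$ map $C$ into the ball of radius $2$ about $0$ in a Euclidean space, then
\[ \E\|\varphi(f(x)) - \psi(\beta)\|^2 \leq \frac{3}{p_m}\, \E\|\varphi(f(x)) - \psi(f(y))\|^2 + 16\, \PP(f \text{ is terminal}). \]
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Define the load of a generation to be the sum, over its maps, of the weight times the size of the range. The load of generation $0$ equals its weight and is at most $1$. From one generation to the next, the load is multiplied by at most $\sum_{m \geq 1} |H_m|^2 \cdot 3p_m |H_m| = 1/2$. So the total weight is at most $2$, and generation $r$ weighs at most $2^{-r}$ times as much as generation $0$.

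(2) Let $h$ be non-terminal with $\alpha = h(x) \in C$. Let $(h_1,h_2,h_3)$ be the link created for $h$, $\alpha$, and $(\sigma,\tau)$. All six points $h_i(x)$, $h_i(y)$ lie in $C$. Writing $v_i = \varphi(h_i(x)) - \psi(h_i(y))$, we have $\varphi(\alpha) - \psi(\beta) = v_1 - v_2 + v_3$. Since $\pi_r(h_i) = p_m\pi_r(h)$,
\[ \pi_r(h)\, \|\varphi(\alpha) - \psi(\beta)\|^2 \leq \frac{3}{p_m} \sum_{i=1}^3 \pi_r(h_i) \|v_i\|^2. \]
Different members $h$ of the family have disjoint links, so we may sum over $h$. For terminal $h$, use the bound $\|\varphi(h(x)) - \psi(\beta)\|^2 \leq 16$.
\end{proof}

For a finite or infinite history $x$, let $x_a$ be the sequence of $\equiv_a$-classes of its entries. These are the projections promised in Section \ref{sec:req}. Given $x \in H_s$ and maps $f_r \in \mc F_r$ for $r \geq s$, the history \emph{generated from $x$} is the extension $U$ of $x$ with $U(r) = f_r(U \res r)$ for $r \geq s$. Since the $f_r$ are homomorphisms, $\equiv_a$-equivalent histories generate $\equiv_a$-equivalent histories. For the same reason we have the following observation.
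\begin{itemize}
\item[($*$)] For $w$ extending $x_a$, we have $U_a = w$ if and only if each $f_r$ sends the class $w \res r$ into the class $w(r)$. This is a separate condition on each $f_r$. So if the $f_r$ are independent, they remain independent after conditioning on $U_a$.
\end{itemize}

We next extend Lemma \ref{lem:onestep} to many positions, with no loss in the main constant. The argument is a martingale version of Witsenhausen's tensorization of maximal correlation \cite{Wit75}.

\begin{lemma}\label{lem:corr}
Let $\sigma \neq \tau$ be in $H_m$, let $a = \kappa(\sigma,\tau)$, and let $x \succeq \sigma$ and $y \succeq \tau$ be in $H_s$ with $x \equiv_a y$. Let $f_s,\ldots,f_{t-1}$ be independent, with each $f_r$ either a fixed member of $\mc F_r$ or distributed according to $\pi_r$. Let $U,V \in H_t$ be generated from $x,y$, and put $W = U_a = V_a$. If $F,G$ map $H_t$ into the unit ball of a Euclidean space, then
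\[ \E\big\|F(U) - \E[F(U) \mid W]\big\|^2 \leq \frac{3}{p_m}\, \E\|F(U) - G(V)\|^2 + 32 \cdot 2^{-s}. \]
\end{lemma}
\begin{proof}
For $s \leq r \leq t$, let $M_r$ and $N_r$ be the conditional expectations of $F(U)$ and $G(V)$ given $W,f_s,\ldots,f_{r-1}$. By ($*$), $M_r$ is a function of $W$ and $U \res r$, and $N_r$ is a function of $W$ and $V \res r$.

Condition on $W,f_s,\ldots,f_{r-1}$. Then we can write
\[ M_{r+1} - M_r = \varphi(f_r(U \res r)), \qquad N_{r+1} - N_r = \psi(f_r(V \res r)), \]
where $\varphi,\psi$ are defined on the class $W(r)$ and have norm at most $2$. If $f_r$ is fixed, both increments vanish. Otherwise $f_r$ is distributed as in Lemma \ref{lem:onestep}(2), with $C = W(r)$. The first increment has mean zero, so its mean square is at most its mean square distance from the constant $\psi(\beta)$. Applying the lemma and then removing the conditioning gives
\[ \E\|M_{r+1} - M_r\|^2 \leq \frac{3}{p_m}\, \E\|(M_{r+1} - N_{r+1}) - (M_r - N_r)\|^2 + 16 \cdot 2^{-r}. \]
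Sum over $r$ and use the orthogonality of martingale increments.
\end{proof}

\subsection{Guesses and the true path}

For $u \in \omega$, let $d(u)$ be least such that
\[ 2^{d(u)} \geq 8^{u+1} (u+1) |H_{u+1}|^2. \]
We define a computable tree whose nodes are the natural numbers. Node $t$ carries a binary string $\rho_t$, its guess at $\Omega$. The root is $0$ and $\rho_0$ is empty. In round $n$, let $\eta$ be the first $n$ bits of $\Omega_n$, and let $u$ be the deepest existing node with $\rho_u \preceq \eta$. If $|\rho_u| + d(u) \leq n$, make the next unused number a child of $u$ with string $\eta \res (|\rho_u| + d(u))$. Repeat this from the new node for as long as possible.

The children of a node carry distinct strings of equal length. Since $\Omega_n$ increases, for $r<t$ the string $\rho_t$ either extends $\rho_r$ or lies to its right. In particular a node and its descendants form an interval of $\omega$. Write $\lambda_t = 2^{-|\rho_t|}$.

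A node $t$ is \emph{true} if $\rho_t \prec \Omega$. There is exactly one true node $u_j$ of each depth $j$, and $\Omega$ computes the sequence $u_0<u_1<\cdots$. The nodes strictly between $u_j$ and $u_{j+1}$ are the descendants of $u_j$ lying to the left of $u_{j+1}$. Let $I_j$ be the part of the cylinder $[\rho_{u_j}]$ which lies to the left of $[\rho_{u_{j+1}}]$.

\subsection{Construction of the class}\label{sec:class}

Position $r$ belongs to node $r$. Closing it means choosing a map $g_r \in \mc F_r$. By stage $t$ we will have closed exactly those $r<t$ which are not ancestors of $t$. Thus a position stays open forever if and only if it is true.

At any moment, the \emph{current distribution} makes $f_0,f_1,\ldots$ independent, with $f_r = g_r$ if $r$ is closed and $f_r$ distributed according to $\pi_r$ otherwise. Let $\PP_t$ be this distribution after the closings of stage $t$. Note that:
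\begin{itemize}
\item[($**$)] If $s$ is an ancestor of $t$, then $\PP_s$ and $\PP_t$ agree on $f_0,\ldots,f_{s-1}$.
\end{itemize}

\medskip\noindent\textit{The lowness requirement.}
Fix a universal oracle Martin-L\"of test $(\mc U_k^C)$ with $\lambda(\mc U^C_k) \leq 4^{-k}$. Let $E_{k,t}$ be the event that $[\rho_t]$ is covered by $\mc U_k^U$ within $t$ steps, where $U \in H_t$ is generated from the empty history. Say that $k \leq t$ \emph{acts at $t$} if $\PP_t(E_{k,t}) > 2^{-k}$ and $k$ has not acted at a proper ancestor of $t$. We maintain the random variable
\[ Q = \sum 2^k \lambda_t \big(\PP_t(E_{k,t}) - \mathbf 1_{E_{k,t}}\big), \]
summed over the pairs $(k,t)$ such that $k$ has so far acted at $t$.

\medskip\noindent\textit{The splitting requirements.}
A \emph{reading} is a sequence $T = (T_n)$ of finite functions $T_n \colon H_{m_n} \to \{0,1\}$. It maps each infinite history $X$ to the set $T(X)$ with $n$th bit $T_n(X \res m_n)$. Regard the $e$th Turing functional as attempting to list a reading. Run it for $t$ steps with oracle $\rho_t$, and take the longest initial part of its list in which all $m_n \leq t$. Applying this part to a history $z$ of length at least $t$ gives a binary string $T^e_t(z)$. Its length does not depend on $z$, and $T^e_s(z) \preceq T^e_t(z)$ when $s$ is an ancestor of $t$.

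An \emph{instance at $u$} is a triple $i=(e,x,y)$ with $e \leq u$ and $x \neq y$ in $H_{u+1}$. Put $a = \kappa(x,y)$, and let $U,V$ be generated from $x,y$. For a proper descendant $t$ of $u$, call a pair $(w,\xi)$ \emph{light at $t$ for $(e,x,a)$} if
\[ \PP_t\big(U_a \res t = w \text{ and } T^e_t(U) = \xi\big) \leq \tfrac12\, \PP_t(U_a \res t = w). \]
The instance \emph{collides at $t$} if $T^e_t(U) = T^e_t(V)$ and $(U_a \res t, T^e_t(U))$ is light at $t$. Let $C_{i,t}$ be the event that it collides at $t$ and at no node strictly between $u$ and $t$ on the branch to $t$. This event depends only on the $f_r$ with $u<r<t$. We maintain the random variable
\[ D_i = \sum_t \lambda_t \big(\mathbf 1_{C_{i,t}} - \PP_t(C_{i,t})\big), \]
summed over the proper descendants $t$ of $u$ treated so far.

\medskip\noindent\textit{The potential.}
With $\E$ denoting expectation under the current distribution, put
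\[ \Lambda = \E Q + \sum_u\ \sum_{i \text{ at } u} \big(2^u\, \E D_i / \lambda_u\big)^2. \]
At any moment only finitely many terms are nonzero, and $\Lambda$ is a rational which we can compute. We control it by the method of conditional expectations \cite{ES73}, as in vector balancing \cite{Spe77}.

\medskip

\noindent\textit{Stage $t$.}
\begin{enumerate}
\item Close, one at a time, the open positions $v < t$ which are not ancestors of $t$. Each time, choose $g_v \in \mc F_v$ to minimize the resulting value of $\Lambda$.
\item Add the terms for node $t$ to $Q$, and to $D_i$ for each instance $i$ at a proper ancestor of $t$.
\end{enumerate}
\noindent\textit{End construction.}

\medskip

Let $P$ be the class of infinite histories $X$ such that for every $r$ we have $X(r) = h(X \res r)$ for some $h \in \mc F_r$, with $h = g_r$ if $r$ is ever closed. This is a computably bounded $\Pi^0_1$ class. Under the \emph{final distribution} the $f_r$ are independent, with distribution $\pi_r$ for true $r$ and equal to $g_r$ for all other $r$. Let $\mu$ be the resulting law of the history generated from the empty history. Then $\mu(P) = 1$. For true $t$, the final distribution agrees with $\PP_t$ on $f_0,\ldots,f_{t-1}$.

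Let $\mc N_k$ be the union of the cylinders $[\rho_t]$ such that $k$ acts at $t$.

\begin{lemma}\label{lem:potential}
We have $\sum_k \lambda(\mc N_k) \leq 3$. At every moment, each instance $i$ at each node $u$ satisfies $|\E D_i| \leq 2^{1-u}\lambda_u$.
\end{lemma}
\begin{proof}
Initially $\Lambda = 0$. Step 2 adds terms of current expectation zero, so it does not change $\Lambda$.

Consider the closing of $v$, and imagine drawing $g_v$ from $\pi_v$. The new values of $\E Q$ and $\E D_i$ then have the old values as their means. If $i$ is at $u$, then $D_i$ can depend on $f_v$ only if $v$ is a proper descendant of $u$, and then only through $\sum_t \lambda_t \mathbf 1_{C_{i,t}}$ with $t$ ranging over descendants of $v$. This sum lies in $[0,\lambda_v]$, because the events $C_{i,t}$ along a branch are disjoint. So the new value of $\E D_i$ has variance at most $\lambda_v^2$. Our choice of $g_v$ is at least as good as the average, and so it increases $\Lambda$ by at most
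\[ \sum_{u \text{ a proper ancestor of } v} (u+1)|H_{u+1}|^2\, 4^u\, \lambda_v^2/\lambda_u^2. \]
The descendants $v$ which are $n \geq 1$ levels beyond $u$ have disjoint cylinders, each of measure at most $2^{-d(u)-n+1}\lambda_u$. So the sum of $\lambda_v^2/\lambda_u^2$ over all proper descendants of $u$ is at most $2^{1-d(u)}$. By the choice of $d(u)$, at all times
\[ \Lambda \leq \sum_u 2 \cdot 4^u/8^{u+1} = 1/2. \]

The nodes at which a given $k$ acts have disjoint cylinders. So for every outcome, $\sum_t 2^k\lambda_t \mathbf 1_{E_{k,t}} \leq 2^k 4^{-k}$, the sum being over these nodes. Each of them also has $2^k\lambda_t\PP_t(E_{k,t}) > \lambda_t$. Hence $Q \geq \sum_k \lambda(\mc N_k) - 2$, where $\mc N_k$ is taken as enumerated so far. Together with $\Lambda \leq 1/2$, this shows that $\sum_k \lambda(\mc N_k)$ and each square occurring in $\Lambda$ are at most $5/2$.
\end{proof}

\section{Verification}

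We show that $\mu$-almost every $X$ meets all of the requirements.

\subsection{Low for $\Omega$}

\begin{lemma}\label{lem:low}
Almost every $X$ is low for $\Omega$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:potential}, $(\mc N_k)$ is a Solovay test. So if $k$ is large, it acts at no true node, and $\PP_t(E_{k,t}) \leq 2^{-k}$ for all true $t \geq k$. Along the true nodes these events increase to the event $\Omega \in \mc U_k^X$. Thus $\mu\{X : \Omega \in \mc U^X_k\} \leq 2^{-k}$ for all large $k$.
\end{proof}

An oracle which is low for $\Omega$ cannot tell the true guesses from most nearby wrong ones. The next lemma makes this precise. Its proof is a porosity argument, similar to those in \cite{BHMN14}.

\begin{lemma}\label{lem:density}
\begin{enumerate}
\item $\limsup_j \lambda(I_j)/\lambda_{u_j} = 1$.
\item Let $C$ be low for $\Omega$. Let $R_0,R_1,\ldots$ be uniformly $C$-computable sets of nodes, each containing a true node, and put $\mc V_j = \bigcup_{t \in R_j}[\rho_t]$. Then $\lambda(I_j \setminus \mc V_j)/\lambda_{u_j} \to 0$.
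\end{enumerate}
\end{lemma}
\begin{proof}
(1) Fix $n \geq 1$. Since $d(u) \to \infty$, it is enough to show that $\rho_{u_j}1^n \prec \Omega$ for infinitely many $j$. Suppose that this fails for all $j \geq j_0$, where $d(u) \geq n$ for $u \geq u_{j_0}$. Consider the nodes reached from $u_{j_0}$ in $k$ steps, none of which appends a string beginning with $1^n$. Their cylinders form a set of measure at most $(1-2^{-n})^k$ which is effectively open, uniformly in $k$, and contains $\Omega$. This is impossible.

(2) Fix a rational $\varepsilon \in (0,1)$. Call a node $u$ of depth $j$ \emph{deficient} if it has a child $v$ such that the part of $[\rho_u] \setminus \mc V_j$ to the left of $[\rho_v]$ has measure greater than $\varepsilon\lambda_u$. Nodes from $v$ onwards cover nothing to the left of $[\rho_v]$, so the deficient nodes form a $C$-c.e.\ set $S_0$. Let $S_{k+1}$ consist of the deficient nodes $v$ having an ancestor $u \in S_k$, of depth $j$ say, such that $[\rho_v] \subseteq \mc V_0 \cap \cdots \cap \mc V_j$. These sets are uniformly $C$-c.e. Let $\mc O_k$ be the union of the cylinders of the nodes in $S_k$.

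Let $u$ be a node of $S_k$ with no proper ancestor in $S_k$, and let $j$ be its depth. Then $\mc O_{k+1} \cap [\rho_u] \subseteq \mc V_j$, and so this set has measure at most $(1-\varepsilon)\lambda_u$. Hence $\lambda(\mc O_k) \leq (1-\varepsilon)^k$. Each $\mc V_0 \cap \cdots \cap \mc V_j$ is a neighbourhood of $\Omega$. So if infinitely many true nodes were deficient, then by induction every $S_k$ would contain a true node, and $\Omega$ would not be $C$-random.
\end{proof}

Say that $B$ is \emph{available to $X$} if $B \leq_T X \oplus \Omega$ and $B \oplus X$ is low for $\Omega$. These are the sets with which the requirements $\mc M_e$ are concerned.

\begin{lemma}\label{lem:reading}
If $B$ is available to $X$, then $B = T(X)$ for some $\Omega$-computable reading $T$.
\end{lemma}
\begin{proof}
Let $B = \Phi^{X \oplus \Omega}$. Let $\xi_t$ be the string which $\Phi$ produces in $t$ steps from $X \res t$ and $\rho_t$. Apply Lemma \ref{lem:density} with $C=B \oplus X$ and $R_j = \{t : B \res j \preceq \xi_t\}$. There are infinitely many $j$ with $\lambda(I_j) \geq \lambda_{u_j}/2$, and $\Omega$ can find them. For all such $j$ beyond some $j_0$, the string $B \res j$ is the unique $\xi \in 2^j$ such that the nodes $t < u_{j+1}$ with $\xi \preceq \xi_t$ cover more than half of $I_j$. This description uses only $X \res u_{j+1}$.

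To define $T_n$, choose such a $j > \max(n,j_0)$ and apply the description to each history of length $u_{j+1}$. Output $\xi(n)$ if it yields a string $\xi$, and $0$ otherwise.
\end{proof}

\subsection{Splitting}

First we show that an instance has a definite chance of avoiding collisions along any branch of guesses.

\begin{lemma}\label{lem:collision}
Let $i=(e,x,y)$ be an instance at $u \geq 7$, and suppose that $\kappa(x \res m, y \res m) = \kappa(x,y)$. Then $\sum_t \lambda_t \PP_t(C_{i,t}) \leq (1 - p_m/96)\lambda_u$, where $t$ ranges over the proper descendants of $u$.
\end{lemma}
\begin{proof}
Fix a proper descendant $t$ of $u$. Let $s$ range over the nodes after $u$ on the branch to $t$, including $t$. Let $q$ be the $\PP_t$-probability that $i$ collides at some such $s$. By ($**$), $q = \sum_s \PP_s(C_{i,s})$. It suffices to show that $q \leq 1 - p_m/96$, since the lemma then follows by integrating over $[\rho_u]$.

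Let $a = \kappa(x,y)$. Take a Euclidean space with an orthonormal basis indexed by the pairs $(s,\xi)$, where $\xi$ is a possible value of $T^e_s$. For $z \in H_t$, find the first $s$ at which $(z_a \res s, T^e_s(z))$ is light for $(e,x,a)$, and let $F(z)$ be the basis vector indexed by $(s,T^e_s(z))$. If there is no such $s$, let $F(z) = 0$. Work under $\PP_t$, with $U,V \in H_t$ generated from $x,y$ and $W=U_a$.

Suppose that there is a collision. Then $U$ and $V$ have the same outputs at all nodes up to the collision, and so $F(U) = F(V)$ is a basis vector, say the one indexed by $(s,\xi)$. The corresponding coordinate of $\E[F(U) \mid W]$ is at most
\[ \PP_t(T^e_s(U) = \xi \mid W) = \PP_s(T^e_s(U) = \xi \mid W \res s) \leq 1/2. \]
Here the equality is by ($*$) and ($**$), and the inequality is lightness. So in this case $\|F(U) - \E[F(U) \mid W]\|^2 \geq 1/4$. If there is no collision, we still have $\|F(U) - F(V)\|^2 \leq 2$.

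Lemma \ref{lem:corr}, with $G = F$ and starting length $u+1 \geq 8$, now gives
\[ \frac q4 \leq \frac{6}{p_m}(1-q) + \frac18. \]
So either $q < 3/4$ or $1 - q \geq p_m/96$. In both cases $q \leq 1-p_m/96$.
\end{proof}

For infinite histories $X$ and $Y$, the elements $\kappa(X \res m,Y \res m)$ are nonincreasing in $m$. Since $L$ is well-founded they reach a final value, which we call $\kappa(X,Y)$. Thus $X_a = Y_a$ if and only if $a \leq \kappa(X,Y)$. The next lemma is the sense in which paths through $P$ split.

\begin{lemma}\label{lem:split}
Let $X,Y \in P$ and $a = \kappa(X,Y)$. If $B$ is available to both $X$ and $Y$, then $B \leq_T X_a \oplus \Omega$.
\end{lemma}
\begin{proof}
We may assume that $X \neq Y$. Put $W = X_a = Y_a$, and suppose that $B \nleq_T W \oplus \Omega$. Fix $m$ with $\kappa(X \res m,Y \res m) = a$. Lemma \ref{lem:reading} gives a reading for $X$ and one for $Y$. Since $X \res m \neq Y \res m$, we can combine them into one $\Omega$-computable reading $T$ with $T(X) = T(Y) = B$. Let $e$ be its index.

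For $Z \in \{X,Y\}$, let $R^Z_j$ be the set of nodes $t$ of depth greater than $j$ such that, writing $u$ for the ancestor of $t$ of depth $j$:
\begin{itemize}
\item $T^e_t(Z) \prec B$, and
\item $(W \res t, T^e_t(Z))$ is light at $t$ for $(e,x,a)$, for every $x \in H_{u+1}$ with $x_a = W \res (u+1)$.
\end{itemize}
These sets are uniformly computable from $B \oplus Z$.

We check that $R^Z_j$ contains all sufficiently large true nodes. The first condition holds at every true node. For the second, fix one of the finitely many relevant $x \in H_{u_j+1}$. For each $r>u_j$, condition the final distribution of $f_r$ on sending $W \res r$ into $W(r)$. Each of these conditions has positive probability, because $X \in P$. Let $\nu$ be the resulting law of $T(U)$, where $U$ is generated from $x$. This measure is computable from $W \oplus \Omega$, so $B$ is not an atom of it. By ($*$), for true $t>u_j$ and $\xi = T^e_t(Z)$,
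\[ \PP_t\big(T^e_t(U) = \xi \mid U_a \res t = W \res t\big) = \nu([\xi]). \]
These strings $\xi$ converge to $B$, so the right side is eventually at most $1/2$, as required.

Let $\mc V^Z_j$ be the open set determined by $R^Z_j$. Apply Lemma \ref{lem:density}(2) once with $C = B \oplus X$ and once with $C = B \oplus Y$. Together with Lemma \ref{lem:density}(1), this gives
\begin{equation}\label{eq:many}
\limsup_j\ \lambda(I_j \cap \mc V^X_j \cap \mc V^Y_j)/\lambda_{u_j} = 1.
\end{equation}

Now take $u = u_j \geq \max(e,m,7)$ and the instance $i = (e, X \res (u+1), Y \res (u+1))$. Consider the end of Step 1 of stage $u_{j+1}$. All positions strictly between $u$ and $u_{j+1}$ are closed. So $D_i$ is constant under the current distribution, and the two histories generated for $i$ agree with $X$ and $Y$ up to length $u_{j+1}$.

Each point of $I_j \cap \mc V^X_j \cap \mc V^Y_j$ lies in the cylinder of a node of $R^X_j$ and in that of a node of $R^Y_j$. These two nodes are on one branch, and both are strictly between $u$ and $u_{j+1}$. Let $t$ be the earlier one. Then $T^e_t(X)$ and $T^e_t(Y)$ are initial segments of $B$ of the same length, and the lightness condition holds at $t$. So $i$ collides at $t$. By Lemmas \ref{lem:potential} and \ref{lem:collision},
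\[ \lambda(I_j \cap \mc V^X_j \cap \mc V^Y_j) \leq \sum_{u<t<u_{j+1}} \lambda_t \mathbf 1_{C_{i,t}} \leq \Big(1 - \frac{p_m}{96} + 2^{1-u}\Big)\lambda_u. \]
Since $m$ does not depend on $j$, this contradicts \eqref{eq:many}.
\end{proof}

\subsection{Order and meets}

\begin{lemma}\label{lem:order}
Almost every $X$ meets every requirement $\mc P_{a,b}$.
\end{lemma}
\begin{proof}
Suppose that $b \nleq a$, and let $\Gamma_i$ be the pentagon for $(a,a)$. Its points $\gamma_0$ and $\gamma_1$ are $\equiv_a$-equivalent but not $\equiv_b$-equivalent. By Lemma \ref{lem:onestep}(1), almost surely there are infinitely many true $r \geq i$ for which $X_a(r)$ is the class of $\gamma_0$.

Condition on $X_a$, using ($*$). At each such $r$, the constant maps $\gamma_0$ and $\gamma_1$ both still have probability at least $\delta_i$. So whatever the earlier maps are, $X_b(r)$ takes any prescribed value with probability at most $1-\delta_i$. Hence the conditional law of $X_b$ has no atoms. It therefore gives measure zero to the countably many sequences computable from $X_a \oplus \Omega$.
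\end{proof}

\begin{lemma}\label{lem:meet}
For almost every $X$, the following holds for all $a,b \in L$ and all $B$ available to $X$. If $B \leq_T X_a \oplus \Omega$ and $B \leq_T X_b \oplus \Omega$, then $B \leq_T X_{a \wedge b} \oplus \Omega$.
\end{lemma}
\begin{proof}
We may fix $a,b<1$ and functionals $\Phi,\Psi$. Let $\mc E$ be the Borel set of $X \in P$ for which $\Phi^{X_a \oplus \Omega}$ and $\Psi^{X_b \oplus \Omega}$ are the same set $B(X)$, this set is available to $X$, and $B(X) \nleq_T X_{a \wedge b} \oplus \Omega$. Suppose that $\mu(\mc E)>0$.

Let $\Gamma_i = \{\gamma_0,\ldots,\gamma_4\}$ be the pentagon for $(a,b)$. By martingale convergence, there are a true $r \geq i$ and a history $x \in H_r$ of positive measure with $\mu(\mc E \mid x) > 1 - \delta_i/5$. Each extension $x\gamma_n$ has probability at least $\delta_i$ given $x$. So $\mu(\mc E \mid x\gamma_n) > 4/5$.

Draw maps at the positions after $r$ from the final distribution, and use these same maps to generate $Z^n$ from $x\gamma_n$ for each $n \leq 4$. The law of $Z^n$ is $\mu$ conditioned on $x\gamma_n$, so for some outcome all five sequences lie in $\mc E$. Consecutive ones have the same $a$-projection or the same $b$-projection. Hence $B(Z^0) = B(Z^1) = \cdots = B(Z^4)$. But $\kappa(Z^0,Z^4) = a \wedge b$, and so Lemma \ref{lem:split} contradicts $Z^0 \in \mc E$.
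\end{proof}

\begin{lemma}\label{lem:M}
Almost every $X$ meets every requirement $\mc M_e$.
\end{lemma}
\begin{proof}
Let $X \in P$ be as in Lemma \ref{lem:meet}, and let $B$ be available to $X$. The set of $c \in L$ with $B \leq_T X_c \oplus \Omega$ contains $1$ and is closed under meets. As $L$ is well-founded, it has a least element $a$. We must show that $X_a \leq_T B \oplus \Omega$.

Choose an $\Omega$-computable reading $T$ with $T(X) = B$, and choose $k$ with $\Omega \notin \mc U_k^{B \oplus X}$. The class
\[ \mc C = \{Y \in P : T(Y) = B \text{ and } \Omega \notin \mc U_k^{B \oplus Y}\} \]
is a computably bounded $\Pi^0_1(B \oplus \Omega)$ class containing $X$. The set $B$ is available to each $Y \in \mc C$. So Lemma \ref{lem:split} and the choice of $a$ give $a \leq \kappa(X,Y)$, that is, $Y_a = X_a$. To compute $X_a \res n$ from $B \oplus \Omega$, approximate $\mc C$ until all remaining histories agree on the first $n$ entries of their $a$-projections. By compactness this eventually happens.
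\end{proof}

\subsection{The initial segment}\label{sec:final}

We now restore $A$ to the notation.

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemmas \ref{lem:low}, \ref{lem:order}, and \ref{lem:M}, some $X \in P$ meets all of the requirements. By $\mc L$, Lemma \ref{lem:interval} applies to $A \oplus X$. Send $a \in L$ to the LR degree of $A \oplus X_a$. This is an order-preserving map into the interval between $A$ and $A \oplus X$. It reflects the order, by $\mc P_{a,b}$ and Lemma \ref{lem:interval}(3).

Suppose that $A \lr B \lr A \oplus X$. By Lemma \ref{lem:interval}(1), $B$ is available to $X$. So the requirements $\mc M_e$ give $a\in L$ with $A \oplus B \oplus \Omega \equiv_T A \oplus X_a \oplus \Omega$. By Lemma \ref{lem:interval}(3), $B \elr A \oplus X_a$. Thus the map is onto, and $A \oplus X$ is the required set.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
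(1) Adding a new greatest element to a finite meet-semilattice gives a lattice. Apply Theorem \ref{thm:main} with $A = \varnothing$, and discard the top degree.

Conversely, let $S$ be a finite initial segment. Each LR degree is countable: if $B \elr C$ then $K^C(B \res n) \leq^+ K^B(n) \leq^+ K^C(n)$, and so $B \leq_T C'$. By Theorem \ref{thm:countable}, every set whose degree is in $S$ is low for the unrelativized $\Omega$. By two applications of Lemma \ref{lem:interval}(1) with $A = \varnothing$, the sets LR-below any such set are closed under $\oplus$. So the common lower bounds of two members of $S$ form a finite directed set, which has a greatest element.

(2) This is immediate from Theorem \ref{thm:main}.

(3) We use a theorem of Schmerl (see \cite[VII.4]{Ler83} and \cite{Nie96}): a set of $\exists\forall$-sentences in the language $\{\leq\}$ is undecidable if it contains all the logically valid ones and each of its members holds in every finite lattice. By (2), this applies to the set of $\exists\forall$-sentences which hold in every nonempty closed interval of a given upper cone. That such a sentence holds in all of these intervals is expressed, effectively, by an $\forall\exists\forall$-sentence about the cone.
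\end{proof}

\end{document}
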